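\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bL}{\overline{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\out}{\operatorname{out}}

\begin{document}
\title{Almost all graphs are determined by their\\ kromatic symmetric functions}
\author{Claude}
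\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that almost every graph $G$ is determined up to isomorphism by its kromatic symmetric function $\bX_G$. More generally, this holds with high probability for the random graph $G(n,p)$ whenever $(1+\varepsilon)\frac{\log n}{n}\leq p\leq 1-n^{-1/408}$, and for small random perturbations of an arbitrary graph. For the same graphs, we show that one of Marberg's quasisymmetric $q$-analogues of $\bX_G$ also distinguishes all acyclic orientations.
\end{abstract}

\section{Introduction}

This note concerns the question of how much of a graph can be recovered from its \defn{kromatic symmetric function}. We show that for a typical graph, nothing is lost.

Write $\PP$ for the set of positive integers and $[n]$ for $\{1,2,\dots,n\}$. A graph $G$ is always finite and simple, with vertex set $V(G)$ and edge set $E(G)$. Logarithms are natural unless a base is shown. Fix commuting variables $x_1,x_2,\dots$.

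A \defn{proper set-valued coloring} $\kappa$ of $G$ gives each vertex a finite nonempty subset of $\PP$, in such a way that adjacent vertices receive disjoint sets. Its weight is $x^\kappa:=\prod_{v\in V(G)}\prod_{i\in\kappa(v)}x_i$.

\begin{definition}[Crew, Pechenik, and Spirkl \cite{CPS}]
Summing over the proper set-valued colorings of $G$ gives the \defn{kromatic symmetric function} $\bX_G:=\sum_\kappa x^\kappa$.
\end{definition}

The terms of lowest degree in $\bX_G$, which have degree $|V(G)|$, make up Stanley's \defn{chromatic symmetric function} $X_G$ \cite{Stanley}. Say that $G$ is \defn{determined by $\bX_G$} if every graph $H$ with $\bX_H=\bX_G$ is isomorphic to $G$.

Stanley found two graphs on five vertices with the same chromatic symmetric function, and asked whether two trees can have this property. Crew, Pechenik, and Spirkl showed that $\bX_G$ is a strictly stronger invariant than $X_G$, and conjectured that it distinguishes trees \cite[Conj.~4.3]{CPS}. Pierson \cite{P1} recovered from $\bX_G$ the number of induced copies of various small graphs, and conjectured that \emph{every} graph is determined by $\bX_G$. This was disproved by Pierson and Samanta \cite{PS}, who found counterexamples on eight vertices along with ways of building larger ones.

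It remains to ask whether such counterexamples are typical or rare. Questions of this kind go back to Bollob\'as, Pebody, and Riordan \cite{BPR}, who conjectured that almost all graphs are determined by their Tutte polynomials, and even by their chromatic polynomials. As far as we know, these conjectures are open, as is their analogue for $X_G$.

Our main result, Theorem~\ref{main-thm}, settles the question for $\bX_G$: \emph{Pierson's conjecture holds for almost all graphs.} The theorem applies to random graphs of every density from just above the connectivity threshold up to $1-n^{-1/408}$. Its proof is constructive. We give a rule that reads the edges of $G$ from $\bX_G$, and show in Section~\ref{main-sect} that with high probability the rule makes no mistakes.

Since $\bX_G$ can be computed from the vertex-deleted subgraphs of $G$ and its independence polynomial, our theorem is related to the results of M\"uller \cite{Muller} and Bollob\'as \cite{Bol90} that almost all graphs are reconstructible. Those arguments use the isomorphism types of subgraphs, whereas only independence polynomials will be available to us.

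In Section~\ref{q-sect} we turn to the kromatic quasisymmetric functions of Marberg \cite{Marberg}. We prove that for the graphs covered by our theorem, the $q$-analogue $\bL_G(q)$ also recovers any acyclic orientation.

We do not resolve the conjecture for trees, and our method says nothing about $X_G$ itself. Remark~\ref{tree-rmk} explains why an extension of our theorem to much sparser random graphs would require the tree conjecture.

\section{Background}\label{back-sect}

\subsection{Independence polynomials}

The \defn{independence polynomial} of $G$ is $I_G=I_G(t):=\sum_S t^{|S|}$, where $S$ ranges over the independent subsets of $V(G)$. The coefficient of $t$ is the number of vertices, and the coefficient of $t^2$ is the number of non-adjacent pairs.

Write $G|_W$ for the subgraph induced on $W\subseteq V(G)$, and $G-u$ and $G-u-v$ for the subgraphs obtained by deleting vertices. Let $\cI(G)$ be the multiset of the polynomials $I_{G|_W}$ for $W\subseteq V(G)$. We include a proof of the following known fact.

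\begin{proposition}[Pierson \cite{P2}]\label{multiset-prop}
One has $\bX_G=\bX_H$ if and only if $\cI(G)=\cI(H)$.
\end{proposition}

\begin{proof}
Let $n=|V(G)|$. Recording the vertices that use each color identifies proper set-valued colorings with sequences of independent sets, almost all empty, whose union is $V(G)$. By inclusion-exclusion,
\[
\bX_G=\sum_{W\subseteq V(G)}(-1)^{n-|W|}\prod_{i\in\PP}I_{G|_W}(x_i).
\]
Thus $\cI(G)$ determines $\bX_G$.

Conversely, $\bX_G$ determines $n$ as its lowest degree. Setting $m$ of the variables equal to $t$ and the rest to zero gives $\sum_f c_f f(t)^m$, where $c_f$ is $(-1)^{n-f'(0)}$ times the multiplicity of $f$ in $\cI(G)$. Since a Vandermonde matrix with distinct nodes in $\mathbb{Q}(t)$ is invertible, these sums for $m=0,1,2,\dots$ determine every $c_f$.
\end{proof}

For distinct vertices $u$ and $v$, let $\Phi_G(u,v):=I_{G-u}+I_{G-v}-I_G$.

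\begin{lemma}\label{edge-lem}
One has $\Phi_G(u,v)=I_{G-u-v}$ if and only if $\{u,v\}\in E(G)$.
\end{lemma}

\begin{proof}
The difference $I_{G-u-v}-\Phi_G(u,v)$ is the generating function of the independent sets that contain both $u$ and $v$.
\end{proof}

\begin{example}
If $G$ is the path $a$--$b$--$c$, then $I_G=1+3t+t^2$, $I_{G-a}=I_{G-c}=1+2t$, and $I_{G-b}=(1+t)^2$. Here $\Phi_G(a,b)=1+t$ belongs to $\cI(G)$, while $\Phi_G(a,c)=1+t-t^2$ does not.
\end{example}

\subsection{Probability estimates}

A \defn{random graph with edge probabilities $p_e$} has vertex set $[n]$, and contains each pair $e$ as an edge with probability $p_e$, independently of all other pairs. This is the model $G(n,p)$ when every $p_e=p$. An event holds \defn{with high probability} if its probability tends to $1$ as $n\to\infty$.

\begin{lemma}\label{bin-lem}
Let $X$ be a binomial random variable with variance $\sigma^2>0$.
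\begin{enumerate}
\item[(a)] If $\EE X\geq\mu$ then $\Pr(X\leq\mu/2)\leq e^{-\mu/8}$.
\item[(b)] If $\EE X\leq\mu$ then $\Pr(X\geq2\mu)\leq e^{-\mu/3}$ and $\Pr(X\geq4\mu)\leq e^{-2\mu}$.
\item[(c)] For every $k$ one has $\Pr(X=k)\leq1/\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are the Chernoff bounds \cite[Ch.~2]{JLR}. For (c), note that $|\EE e^{i\theta X}|\leq e^{-\sigma^2(1-\cos\theta)}\leq e^{-2\sigma^2\theta^2/\pi^2}$ when $|\theta|\leq\pi$. Fourier inversion then gives $\Pr(X=k)\leq\sqrt{\pi/8}/\sigma$.
\end{proof}

Let $\e(\theta):=e^{2\pi i\theta}$, and write $\|\theta\|$ for the distance from $\theta\in\mathbb{R}$ to the nearest integer. The next lemma is a form of the estimate of Babai, Nisan, and Szegedy \cite{BNS}. The idea of applying such bounds to subgraph counts modulo an integer is due to Kolaitis and Kopparty \cite{KK}.

\begin{lemma}\label{bias-lem}
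Let $\xi_{ij}$ for $i\in[r]$ and $j\in[d]$ be independent and uniform in $\{0,1\}$, and call $(\xi_{1j},\dots,\xi_{rj})$ the \defn{$j$th column}. Suppose
\[
F=\theta\sum_{i\in[r]}\prod_{j\in[d]}\xi_{ij}+F_1+\dots+F_d,
\]
where $\theta\in\mathbb{R}$ and $F_j$ is a real function not involving the $j$th column. Then $|\EE\,\e(F)|\leq\exp(-8r\|\theta\|^2/4^d)$.
\end{lemma}

\begin{proof}
Let $\xi'_{ij}$ be independent copies of the $\xi_{ij}$. Write $\partial_jg$ for $g$ minus the function obtained from $g$ by replacing the $j$th column by its copy. If $g$ does not already involve that copy, then conditioning on all other variables and using the Cauchy--Schwarz inequality gives $|\EE\,\e(g)|^2\leq\EE\,\e(\partial_jg)$. Doing this for $j=1,\dots,d$ in turn, we get
\[
|\EE\,\e(F)|^{2^d}\leq\EE\,\e(\partial_d\cdots\partial_1F)=\prod_{i\in[r]}\EE\,\e\Bigl(\theta\prod_{j\in[d]}(\xi_{ij}-\xi_{ij}')\Bigr).
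\]
The inner product takes each of the values $\pm1$ with probability $2^{-d-1}$ and is otherwise zero. Each factor on the right is therefore $1-2^{-d}(1-\cos2\pi\theta)$, which lies between $0$ and $\exp(-8\|\theta\|^2/2^d)$.
\end{proof}

\section{Reconstructing random graphs}\label{main-sect}

The goal of this section is the following result.

\begin{theorem}\label{main-thm}
Fix $\varepsilon>0$ and suppose $p=p(n)$ satisfies
\[
(1+\varepsilon)\tfrac{\log n}{n}\leq p\leq1-n^{-1/408}.
\]
Then with high probability $G=G(n,p)$ is determined by $\bX_G$.
\end{theorem}

We first give a sufficient condition for a graph to be determined by $\bX_G$, and then verify it separately for dense and sparse random graphs. We have not tried to optimize the constant $1/408$.

\subsection{Separated graphs}

\begin{definition}
A graph $G$ is \defn{separated} if both of these properties hold:
\begin{enumerate}
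\item[(a)] The polynomials $I_{G-v}$ for $v\in V(G)$ are distinct.
\item[(b)] If $u\neq v$ are non-adjacent, then $\Phi_G(u,v)\neq I_{G-a-b}$ for all vertices $a\neq b$.
\end{enumerate}
\end{definition}

When $G$ is separated, its vertices are labeled by the polynomials in $\cI(G)$ with linear coefficient $|V(G)|-1$. Two such polynomials $f$ and $g$ label adjacent vertices exactly when $f+g-I_G\in\cI(G)$. This rule might produce false edges when applied to some other graph, but the next proof shows that this causes no difficulty.

\begin{proposition}\label{sep-prop}
If $G$ is separated then $G$ is determined by $\bX_G$.
\end{proposition}

\begin{proof}
Suppose $\bX_H=\bX_G$, so that $\cI(H)=\cI(G)$ by Proposition~\ref{multiset-prop}. Sorting these multisets by linear coefficient shows that $I_H=I_G$, and that there is a bijection $\phi:V(H)\to V(G)$ with $I_{H-v}=I_{G-\phi(v)}$ for all $v$.

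If $\{u,v\}\in E(H)$, then Lemma~\ref{edge-lem} gives
\[
\Phi_G(\phi(u),\phi(v))=\Phi_H(u,v)=I_{H-u-v}.
\]
The last polynomial is in $\cI(G)$ and has linear coefficient $|V(G)|-2$, so it equals $I_{G-a-b}$ for some $a\neq b$. By property (b), we have $\{\phi(u),\phi(v)\}\in E(G)$. As $I_H=I_G$, the two graphs have equally many edges, so $\phi$ is an isomorphism.
\end{proof}

Assume $n\geq4$. A \defn{test} is a triple $(Z,u,w)$ in which $Z$ is a $4$-element subset of $[n]$, $u$ is an element of $Z$, and $w$ is an integer-valued function on the subsets of $Z$ with $w(\varnothing)=0$ and $w(\{u\})=-1$. Given a test and a graph $G$ on $[n]$, let
\[
\Delta_G:=\sum_{S\text{ independent}}w(S\cap Z)\,t^{|S|}.
\]

\begin{lemma}\label{test-lem}
There is a set of at most $2n^4$ tests, depending only on $n$, such that any graph $G$ on $[n]$ that is not separated has $\Delta_G=0$ for one of them.
\end{lemma}

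\begin{proof}
Write $[\,\cdot\,]$ for the indicator of a condition. For $u\neq v$, the difference $I_{G-u}-I_{G-v}$ is $\Delta_G$ for $w(Y)=[u\notin Y]-[v\notin Y]$.

If property (b) fails for $u,v,a,b$, then $\{a,b\}\neq\{u,v\}$ by Lemma~\ref{edge-lem}, so we may assume $u\notin\{a,b\}$. Then $\Phi_G(u,v)-I_{G-a-b}$ is $\Delta_G$ for
\[
w(Y)=[u\notin Y]+[v\notin Y]-1-[a,b\notin Y].
\]
In both cases $w(\varnothing)=0$ and $w(\{u\})=-1$, and we can take $Z$ to be any fixed $4$-element set containing the named vertices.
\end{proof}

It therefore suffices to show that each test has $\Delta_G=0$ with probability $O(n^{-5})$.

\subsection{Dense graphs}

In this subsection the edge probabilities may vary from pair to pair.

\begin{proposition}\label{dense-prop}
Fix $0<\delta\leq\frac12$ and let $K=\lceil25/\delta\rceil+1$ and $c=\frac{\delta}{4K}$. Suppose $G$ is a random graph with edge probabilities
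\[
n^{-1+\delta}\leq p_e\leq1-n^{-c}.
\]
Then $G$ is separated with probability $1-O(1/n)$, where the implied constant depends only on $\delta$.
\end{proposition}

\begin{proof}
Fix a test $(Z,u,w)$ and assume $n$ is large. Write $\Delta_k$ for the coefficient of $t^k$ in $\Delta_G$. Set
\[
r=\lfloor n^{\delta/2}\rfloor,\qquad P=\lceil n^{\delta/5}\rceil,\qquad m=\bigl\lfloor\tfrac{n-4}{rK}\bigr\rfloor.
\]
We will show that $\Delta_2,\dots,\Delta_K$ are all divisible by $P$ with probability $O(n^{-5})$. The result then follows from Lemma~\ref{test-lem}.

Choose disjoint $m$-element sets $V_{ij}\subseteq[n]\setminus Z$ for $i\in[r]$ and $j\in[K-1]$, and let $V_{i0}=\{u\}$. A pair is \defn{consecutive} if it joins $V_{i,j-1}$ to $V_{ij}$ for some $i$ and $j$. We sample $G$ in two rounds:
\begin{itemize}
\item In the first round, each non-consecutive pair $e$ becomes an edge with probability $p_e$. Each consecutive pair $e$ is left \defn{open} with probability $2\min\{p_e,1-p_e\}$. If it is not left open, then it becomes an edge when $p_e>\frac12$ and a non-edge when $p_e\leq\frac12$.
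\item In the second round, each open pair is decided by a fair coin.
\end{itemize}
All choices are independent, and the outcome has the correct distribution.

After the first round, we look for vertices $v_{ij}\in V_{ij}$ such that for each $i\in[r]$, neighboring terms of the sequence
\[
u=v_{i0},\ v_{i1},\ \dots,\ v_{i,K-1}
\]
form open pairs, while all other pairs of terms are non-edges. Choose these vertices greedily. The choice of $v_{i0},\dots,v_{i,j-1}$ does not examine any pair that meets $V_{ij}$. Hence each element of $V_{ij}$ is independently a valid choice for $v_{ij}$ with probability at least $n^{-1+\delta}\cdot n^{-cK}=n^{-1+3\delta/4}$. Since $m\geq n^{1-\delta/2}/(2K)$, the search fails with probability at most $rK\exp(-n^{\delta/4}/(2K))=O(n^{-5})$.

Condition on a first round in which the search succeeds, and on the coins of all open pairs other than the pairs $\{v_{i,j-1},v_{ij}\}$. Let $\xi_{ij}=1$ if $\{v_{i,j-1},v_{ij}\}$ becomes a non-edge, and let $\xi_{ij}=0$ otherwise. These variables are independent and uniform, and
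\begin{equation}\label{delta-eq}
\Delta_k=\sum_{|S|=k}w(S\cap Z)\,\chi(S)\prod_{\{v_{i,j-1},v_{ij}\}\subseteq S}\xi_{ij},
\end{equation}
where $\chi(S)=1$ if no already decided pair in $S$ is an edge, and $\chi(S)=0$ otherwise. By the orthogonality of characters,
\begin{equation}\label{fourier-eq}
\Pr\bigl(P\text{ divides }\Delta_2,\dots,\Delta_K\bigr)=P^{1-K}\sum_{\theta}\EE\,\e(F_\theta),
\qquad F_\theta:=\tfrac1P\sum_{k=2}^K\theta_k\Delta_k,
\end{equation}
where $\theta=(\theta_2,\dots,\theta_K)$ ranges over $\{0,1,\dots,P-1\}^{K-1}$.

Fix $\theta\neq0$, let $k$ be maximal with $\theta_k\neq0$, and condition further on the variables $\xi_{ij}$ with $j\geq k$. Suppose $|S|\leq k$ and the monomial of $S$ in \eqref{delta-eq} involves each of the columns $1,\dots,k-1$. Then $S$ contains a pair $\{v_{i_j,j-1},v_{i_j,j}\}$ for each $j\in[k-1]$. It follows that $S$ meets each of the $k$ disjoint sets $\bigcup_iV_{ij}$ with $0\leq j<k$, and so consists of exactly one vertex from each. This forces $i_1=i_2=\dots=i_{k-1}$, so $S=\{v_{i0},\dots,v_{i,k-1}\}$ for some $i$.

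Each of these $r$ sets has $w(S\cap Z)=w(\{u\})=-1$ and $\chi(S)=1$. Therefore $F_\theta$ is
\[
-\tfrac{\theta_k}{P}\sum_{i\in[r]}\prod_{j\in[k-1]}\xi_{ij}
\]
plus terms that each omit one of the columns $1,\dots,k-1$. As $\|\theta_k/P\|\geq1/P$ and $r/P^2\geq n^{\delta/10}/8$, Lemma~\ref{bias-lem} gives $|\EE\,\e(F_\theta)|\leq\exp(-n^{\delta/10}/4^K)$. This bound survives averaging over the extra conditioning. Finally $P^{K-1}\geq n^5$, so the probability \eqref{fourier-eq} is at most $n^{-5}+\exp(-n^{\delta/10}/4^K)=O(n^{-5})$.
\end{proof}

\subsection{Sparse graphs}

For sparse graphs, a bounded number of coefficients is not enough. We instead divide $\Delta_G$ by $I_G$, which makes each coefficient depend only on a ball around $Z$.

Fix a test $(Z,u,w)$. Identify a set $F$ of pairs with the graph on $[n]$ having these edges, and let $\operatorname{supp}(F)$ be the set of vertices that belong to a pair in $F$. Define power series
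\[
R(F):=\Delta_F/I_F\qquad\text{and}\qquad\widehat R(F):=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}R(F'),
\]
so that M\"obius inversion gives
\begin{equation}\label{mobius-eq}
\Delta_G/I_G=\sum_{F\subseteq E(G)}\widehat R(F).
\end{equation}
The following facts are familiar from the cluster expansion of the hard-core model; see \cite{SS}.

\begin{lemma}\label{local-lem}
The series $\widehat R(F)$ has these properties:
\begin{enumerate}
\item[(a)] It is zero if $F$ has a component that contains an edge but is disjoint from $Z$.
\item[(b)] It is divisible by $t^{|\operatorname{supp}(F)|}$.
\item[(c)] If $F$ consists of the edges of a path $y_0,y_1,\dots,y_{k-1}$ with $k\geq2$ that meets $Z$ only in $y_0$, then its coefficient of $t^k$ is $(-1)^{k-1}w(\{y_0\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of (a), let $C$ be the vertex set of the component. For each $F'\subseteq F$, the independence polynomial of $F'|_C$ factors out of both $\Delta_{F'}$ and $I_{F'}$. Hence $R(F')$ does not depend on the edges inside $C$, and the alternating sum vanishes.

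For the other parts, give each vertex $v$ its own variable $t_v$ and weight an independent set $S$ by $\prod_{v\in S}t_v$. When $t_v=0$, the series $R(F')$ does not depend on the edges at $v$. Thus $\widehat R(F)$ is divisible by $t_v$ for each $v\in\operatorname{supp}(F)$, which gives (b).

It follows that the coefficient in (c) is the coefficient of $t_{y_0}t_{y_1}\cdots t_{y_{k-1}}$ in $\widehat R(F)$, and to find this we may set all other variables to zero. If $F'\subsetneq F$, then $R(F')$ involves only the variables in the component of $y_0$, so it does not contribute.

Let $\pi_j$ be the generating function of the independent sets of the path $y_j,\dots,y_{k-1}$ that contain $y_j$, divided by the generating function of all independent sets of that path. Then $R(F)=w(\{y_0\})\pi_0$, and setting $\pi_k=0$ we have
\[
\pi_j=\frac{t_{y_j}(1-\pi_{j+1})}{1+t_{y_j}(1-\pi_{j+1})}.
\]
By downward induction, the coefficient of $t_{y_j}\cdots t_{y_{k-1}}$ in $\pi_j$ is $(-1)^{k-1-j}$.
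\end{proof}

Let $L_j$ be the set of vertices at distance $j$ from $Z$ in $G$, and let $B_j=L_0\cup\dots\cup L_j$. Write $\cF_j$ for the data of which pairs meeting $B_{j-1}$ are edges. This data determines $L_0,\dots,L_j$. In $G(n,p)$, conditionally on $\cF_j$, the pairs disjoint from $B_{j-1}$ are still independent edges with probability $p$.

Call a vertex \defn{good} if there is exactly one shortest path to it from $Z$, and this path starts at $u$. Let $M_j$ be the number of good vertices in $L_j$, which is also determined by $\cF_j$. Finally let $D_j$ be the coefficient of $t^{j+2}$ in $\Delta_G/I_G$.

\begin{lemma}\label{affine-lem}
Let $j\geq1$. Given $\cF_j$, the number $D_j$ is an affine function of the edge indicators of the pairs that meet $L_j$ but not $B_{j-1}$. In particular, $D_j$ is determined by $\cF_{j+1}$. If $x\in L_j$ is good and $y\notin B_j$, then the pair $\{x,y\}$ has coefficient $(-1)^j$ in this function.
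\end{lemma}

\begin{proof}
Consider the sets $F\subseteq E(G)$ that contribute to $D_j$ in \eqref{mobius-eq}. Those whose edges all meet $B_{j-1}$ are determined by $\cF_j$.

Suppose instead that $F$ has an edge $\{x,y\}$ disjoint from $B_{j-1}$. By Lemma~\ref{local-lem}(a), there is a path in $F$ from $Z$ to this edge. Take a shortest one, and say it ends at $x$. This path avoids $y$ and has at least $j+1$ vertices, while $|\operatorname{supp}(F)|\leq j+2$ by Lemma~\ref{local-lem}(b). So the path is a shortest path in $G$ from $Z$ to $x\in L_j$, and $\operatorname{supp}(F)$ consists of its vertices together with $y$. Hence $\{x,y\}$ is the only edge of $F$ disjoint from $B_{j-1}$, which proves the first claim.

If $y\notin B_j$, then $y$ has no neighbor in $B_{j-1}$. As shortest paths have no chords, $F$ is then exactly the path extended by $\{x,y\}$. When $x$ is good there is only one such $F$, and by Lemma~\ref{local-lem}(c) it contributes $(-1)^{j+1}w(\{u\})=(-1)^j$.
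\end{proof}

We now expose the layers $L_j$ one at a time. Their sizes were used in a similar way by Bollob\'as \cite{Bol82} to distinguish the vertices of a random graph.

\begin{proposition}\label{sparse-prop}
Fix $\varepsilon>0$. If $(1+\varepsilon)\log n\leq np\leq n^{1/200}$, then $G(n,p)$ is separated with high probability.
\end{proposition}

\begin{proof}
Let $d=np$ and assume $n$ is large. For a test and an index $j\geq1$, let $\cE_j$ be the event that
\[
M_i\geq200(d/8)^{i-1}\quad\text{and}\quad|L_i|\leq8(2d)^i\qquad\text{for all }i\in[j].
\]
This event is determined by $\cF_j$.

With high probability, every degree in $G$ is between $209$ and $4d$, and no two vertices have three common neighbors. Indeed, the three ways of failing have probabilities
\[
O(nd^{208}e^{-d}),\qquad O(ne^{-2d}),\qquad\text{and}\qquad O(n^5p^6),
\]
all of which tend to zero. These properties imply $\cE_1$ for every test at once: we have $|L_1|\leq16d$, and at most $3+6$ neighbors of $u$ lie in $Z$ or are adjacent to another vertex of $Z$. By Lemma~\ref{test-lem}, it is now enough to show for a fixed test that
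\begin{equation}\label{goal-eq}
\Pr(\cE_1\text{ and }\Delta_G=0)\leq2n^{-5}.
\end{equation}

Let $J$ be the largest integer with $(2d)^J\leq\sqrt n$. Then $80\leq J\leq\log n$. Fix $j\in[J]$ and condition on an outcome of $\cF_j$ for which $\cE_j$ holds. Note that $|B_j|\leq n/2$ and $p|L_j|\leq\frac12$.

Each vertex outside $B_j$ is a good vertex of $L_{j+1}$ when it has exactly one neighbor in $L_j$ and this neighbor is good. These events are independent, and each has probability
\[
M_jp(1-p)^{|L_j|-1}\geq M_jp/2.
\]
So $M_{j+1}$ is binomial with mean at least $M_jd/4$. As $M_j\geq200$ and $d\geq\log n$, Lemma~\ref{bin-lem}(a) shows that $M_{j+1}<M_jd/8$ with probability at most $e^{-M_jd/32}\leq n^{-6}$. Likewise, $|L_{j+1}|$ is binomial with mean at most $8d(2d)^j$, so by Lemma~\ref{bin-lem}(b) it exceeds $8(2d)^{j+1}$ with probability at most $n^{-6}$. Summing over $j$ gives
\begin{equation}\label{growth-eq}
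\Pr(\cE_1\text{ holds but }\cE_J\text{ fails})\leq2Jn^{-6}\leq n^{-5}.
\end{equation}

Keeping the same conditioning, there are at least $M_jn/2$ pairs $\{x,y\}$ with $x\in L_j$ good and $y\notin B_j$. Once all other pairs are fixed, Lemma~\ref{affine-lem} shows that $\pm D_j$ is a constant plus the number of edges among these pairs. This number is binomial with variance at least $M_jd/4\geq(d/8)^j$. By Lemma~\ref{bin-lem}(c),
\[
\Pr(D_j=0\mid\cF_j)\leq(d/8)^{-j/2}\qquad\text{on the event }\cE_j.
\]
Since $\cE_j$ and $D_1,\dots,D_{j-1}$ are determined by $\cF_j$, we may multiply these bounds to get
\[
\Pr(\cE_J\text{ and }D_1=\dots=D_J=0)\leq(d/8)^{-J(J+1)/4}.
\]
Finally, $d/8\geq\sqrt{2d}$ and $(2d)^{J+1}>\sqrt n$, so $(d/8)^{J+1}\geq n^{1/4}$. The last probability is therefore at most $n^{-J/16}\leq n^{-5}$. Combining this with \eqref{growth-eq} proves \eqref{goal-eq}.
\end{proof}

\subsection{Consequences}

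\begin{proof}[Proof of Theorem~\ref{main-thm}]
By Proposition~\ref{sep-prop}, it suffices to show that $G(n,p)$ is separated with high probability. If $np\leq n^{1/200}$, this is Proposition~\ref{sparse-prop}. If $n^{-1+1/200}\leq p\leq\frac12$, it is Proposition~\ref{dense-prop} with $\delta=\frac1{200}$. If $p\geq\frac12$, it is Proposition~\ref{dense-prop} with $\delta=\frac12$, for which $K=51$ and $c=\frac1{408}$.
\end{proof}

\begin{corollary}
The proportion of $n$-vertex graphs $G$ that are determined by $\bX_G$ tends to $1$ as $n\to\infty$, whether one counts labeled graphs or isomorphism classes.
\end{corollary}

\begin{proof}
The labeled case is $p=\frac12$. Separated graphs have no nontrivial automorphisms, so they form $(1-o(1))2^{\binom n2}/n!$ isomorphism classes. This is asymptotic to the total number of classes \cite[Ch.~9]{HP}.
\end{proof}

\begin{corollary}
Let $H$ be any graph on $[n]$. Form $G$ by switching each pair between edge and non-edge, independently with probability $n^{-1/408}$. Then $G$ is determined by $\bX_G$ with probability $1-O(1/n)$, uniformly in $H$.
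\end{corollary}

\begin{proof}
Apply Proposition~\ref{dense-prop} with $\delta=\frac12$, and then Proposition~\ref{sep-prop}.
\end{proof}

\begin{remark}
The proof uses only the subgraphs formed by deleting at most two vertices. One vertex would not suffice. With high probability, $G(n,\frac12)$ has no independent set of size greater than $2\log_2n$. For such graphs, $I_G$ and the polynomials $I_{G-v}$ together take only $2^{O(n\log^3n)}$ values, so they determine a vanishing proportion of all graphs.
\end{remark}

\begin{remark}\label{tree-rmk}
Any fixed tree is a component of $G(n,1/n)$ with high probability, and $\bX_{G\sqcup H}=\bX_G\bX_H$. Hence the conclusion of Theorem~\ref{main-thm} for $p=1/n$ would imply the conjecture of Crew, Pechenik, and Spirkl that $\bX_G$ distinguishes trees.
\end{remark}

\section{Kromatic quasisymmetric functions}\label{q-sect}

An \defn{ordered graph} is a graph whose vertices are totally ordered. Directing each edge toward its larger endpoint gives an acyclic orientation, and two ordered graphs are \defn{isomorphic} if these directed graphs are. Write $\out(v)$ for the number of neighbors of $v$ that are larger than $v$.

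Marberg \cite{Marberg} defined two $q$-analogues of $\bX_G$ that lift the chromatic quasisymmetric function of Shareshian and Wachs \cite{SW}. Both reduce to $\bX_G$ at $q=1$, so both determine the underlying graph when it is separated. We show that the following one also determines the orientation.

\begin{definition}[\cite{Marberg}]
For an ordered graph $G$, let $\bL_G(q):=\sum_\kappa q^{\asc(\kappa)}x^\kappa$, summed over all proper set-valued colorings. Here $\asc(\kappa)$ counts the edges $\{u,v\}$ with $u<v$ and $\max\kappa(u)<\max\kappa(v)$.
\end{definition}

\begin{theorem}\label{q-thm}
Suppose $G$ and $H$ are ordered graphs with $\bL_G(q)=\bL_H(q)$. If the underlying graph of $G$ is separated, then $G$ and $H$ are isomorphic as ordered graphs.
\end{theorem}

The proof needs one lemma. Fix a transcendental real number $t>0$. Let $a_m\in\mathbb{R}[q]$ be the value of $\bL_G(q)$ at $x_1=\dots=x_m=t$ with all other variables zero, and let $A_G(z):=\sum_{m\geq0}a_mz^m$.

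\begin{lemma}\label{residue-lem}
The series $A_G(z)$ is a rational function of $z$. If the underlying graph of $G$ is separated and $v\in V(G)$, then the value of $(1-zI_{G-v}(t))A_G(z)$ at $z=1/I_{G-v}(t)$ is a polynomial in $q$ whose lowest term has degree $\out(v)$.
\end{lemma}

\begin{proof}
Let $V=V(G)$. For $U\subsetneq W\subseteq V$ define
\[
T_{U,W}:=q^{b(U,W)}\sum_{\substack{S\text{ independent}\\ U\cup S=W}}t^{|S|},
\]
where $b(U,W)$ counts the edges $\{x,y\}$ with $x\in W\setminus U$, $y\in U$, and $x<y$.

A proper set-valued coloring with colors in $[m]$ is a sequence of independent sets $S_m,\dots,S_1$ with union $V$. Together with the empty set, the distinct unions $S_m\cup\dots\cup S_i$ form a chain $\varnothing=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_s=V$. The vertices in $W_j\setminus W_{j-1}$ share the same maximal color, and this color decreases with $j$. Hence $\asc(\kappa)=\sum_jb(W_{j-1},W_j)$. Each color that leaves the current union $W_j$ unchanged contributes a factor $I_{G|_{W_j}}(t)$, so
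\[
A_G(z)=\sum_{\varnothing=W_0\subsetneq\dots\subsetneq W_s=V}z^s\prod_{j=1}^sT_{W_{j-1},W_j}\prod_{j=0}^s\frac1{1-zI_{G|_{W_j}}(t)}.
\]

Because $G$ is separated and $t$ is transcendental, the only subset $W$ with $I_{G|_W}(t)=I_{G-v}(t)$ is $V\setminus\{v\}$. Thus only the chains with $W_{s-1}=V\setminus\{v\}$ contribute to the value in question. They all share the factor $T_{V\setminus\{v\},V}/(1-zI_G(t))$, which at $z=1/I_{G-v}(t)$ is a nonzero real multiple of $q^{\out(v)}$.

The remaining factors are powers of $q$ times nonnegative reals, since $I_{G|_{W_j}}(t)<I_{G-v}(t)$ for $j<s-1$. For the chain that adds the vertices of $V\setminus\{v\}$ one at a time in increasing order, the product of these factors is a positive constant. So there is no cancellation in degree $\out(v)$, and no term has smaller degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{q-thm}]
Setting $q=1$ and using Proposition~\ref{sep-prop}, we may assume that $G$ and $H$ have the same underlying graph. Since $A_G(z)=A_H(z)$, Lemma~\ref{residue-lem} shows that each vertex has the same out-degree in both orientations.

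Consider the edges on which the two orientations differ, directed as in $G$. Every vertex has equally many of these edges entering and leaving it. If there were any such edges, they would therefore contain a directed cycle, which is impossible. So the orientations agree.
\end{proof}

\begin{corollary}
For $p$ as in Theorem~\ref{main-thm}, with high probability every ordering of $G=G(n,p)$ is determined up to isomorphism, among all ordered graphs, by $\bL_G(q)$.
\end{corollary}

\end{document}
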